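# The exact price of steering a no-regret learner with unknown payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Ma and Mazumdar showed that an optimizer who does not know a learner's payoffs cannot steer every no-regret learner to the Stackelberg value. We replace this impossibility theorem by an exact threshold. Stackelberg regret $O(g)$ is attainable in every regular game, against every learner with regret $O(f)$, if and only if $g/\sqrt{Tf}\to\infty$. Nothing else about the learner needs to be known. We also determine the minimax rate when the guarantee must be uniform over a compact class of nondegenerate games. Against learners with regret $R$ and $n$ actions, it is $T(R/T)^{1/(n+2)}$ for the hardest classes, once both players have at least three actions.

## 1. Setting and results

### 1.1 Model

An optimizer and a learner play for $T$ rounds. In round $t$ they simultaneously choose $x_t\in\Delta_m$ and $y_t\in\Delta_n$, where $m,n\ge2$. They observe both choices and receive $x_t^\top Ay_t$ and $x_t^\top By_t$ respectively. The optimizer knows $A$ and $T$ but not $B$. We take $A,B\in[0,1]^{m\times n}$. Our examples use other bounded ranges, which affects only constants. Norms are Euclidean or Frobenius.

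Write $a_k(x)=x^\top Ae_k$, $u_k(x)=x^\top Be_k$ and $\operatorname{gap}_k=\max_l u_l-u_k$. Let $BR(x)$ be the set of actions with zero gap at $x$, and let $E_k=\{x:k\in BR(x)\}$. The *margin* of $k$ is the concave function $\min_{l\ne k}(u_k-u_l)$. The Stackelberg value, the Stackelberg regret and the learner's regrets are

$$V=\max_k\max_{x\in E_k}a_k(x),\qquad SR=TV-\sum_{t\le T}x_t^\top Ay_t,\qquad r_k(t)=\sum_{s\le t}x_s^\top B(e_k-y_s).$$

Call $B$ *regular* if each nonempty $E_k$ contains a point where $k$ has positive margin. This is Assumption 1 of [ZMM]. Without some such assumption, steering can fail even when $B$ is known.

An *$R$-learner* guarantees $\max_k r_k(T)\le R$ on every play. An *$f$-no-regret learner* is a $Cf(T)$-learner for each $T$, where $C$ is unknown to the optimizer. For deterministic algorithms, such as Hedge or gradient ascent, this is the definition in [ZMM]. Randomized learners are discussed at the end of Section 3.

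### 1.2 Best previous results

**Known payoffs.** The optimizer can approach the Stackelberg value [DSS]. The optimal worst-case Stackelberg regret against $R$-learners is $\Theta(\sqrt{TR})$ [LC].

**Unknown payoffs, negative results.** Theorem 1 of [ZMM] gives two games with the same $A$. Any optimizer with Stackelberg regret $O(g)$ in the first, where $g=o(T)$, has linear Stackelberg regret in the second against some no-regret learner. That learner has regret $O(\sqrt{Tg})$, and retuning the proof gives $O(g+\sqrt T)$. Separately, [BSV] show that the number of rounds needed can be exponential in the number of actions.

**Unknown payoffs, positive results.** [ZMM] obtain $O(\sqrt{Tf})$ for ascent learners in $2\times2$ games, and for mirror ascent with known regularizer and step sizes. They leave ascent learners with $n>2$ open. Against general anytime no-regret learners, [BSV] simulate $Q$ best-response queries in $\operatorname{poly}(1/\varepsilon)^Q$ rounds. For real payoffs $Q$ grows as $\varepsilon\to0$, so this bound is superpolynomial in $1/\varepsilon$. Their polynomial bound requires no *adaptive* regret. Other work uses payments and signals [ZLCS] or outside advice [HLPMW], or aims only at local equilibria [ADY].

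### 1.3 New results

**Theorem 1 (exact threshold).** Let $\sqrt T\le f(T)=o(T)$ and $0<g(T)=o(T)$. The following are equivalent.

- **(a)** For every $A$ there is an optimizer with $\mathbb E\,SR\le O(g(T))$ for every regular $B$ and every $f$-no-regret learner. The constant may depend on the game and the learner.
- **(b)** $g(T)/\sqrt{Tf(T)}\to\infty$.

So in a fixed game, ignorance of both the learner's payoffs and its algorithm costs only an arbitrarily slowly growing factor, and that factor cannot be removed. For example, one optimizer achieves $O(T^{3/4}\log\log T)$ against all $O(\sqrt T)$-regret learners in all regular games.

Theorem 1 follows from the next two theorems. Put $h=5\sqrt T$.

**Theorem 2 (sharp impossibility).** There are regular $2\times3$ games $(A,B_1)$ and $(A,B_2)$ with the following property. For all $0<R\le T$ there are a deterministic $(3h+1)$-learner for $B_1$ and a deterministic $(R+2h+1)$-learner for $B_2$ such that every optimizer's expected Stackelberg regrets against them satisfy

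$$\frac{SR_1+3h}{\sqrt{TR}}+\frac{SR_2+h}{T}\ge\frac12 .$$

In particular, $SR_1\le g$ forces linear Stackelberg regret against a learner whose regret is only $O(g^2/T+\sqrt T)$. This improves the $O(\sqrt{Tg})$ of [ZMM].

**Theorem 3 (matching algorithm).** For every $\delta=1/2,1/3,\dots$ there are a constant $K=K(\delta,m,n)$ and a deterministic optimizer, knowing only $A,T,R,\delta$, with the following property. If $B$ is regular and $\delta\le\delta_0(A,B)$, then $SR\le K\sqrt{TR}$ against every $R$-learner, for all $1\le R\le T$.

The threshold $\delta_0(A,B)>0$ depends on the game. The last theorem gives the exact cost of a uniform guarantee. Call $B$ *nondegenerate* if $|BR(x)|\le|\operatorname{supp}x|$ for all $x$. This is the standard generic condition for bimatrix games. Define

$$p=\begin{cases}2&n=2,\\ n+1&m=2,\ n\ge3,\\ n+2&m,n\ge3.\end{cases}$$

**Theorem 4 (minimax rate).**

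- **(a)** Let $\mathcal B$ be a compact set of nondegenerate matrices, and let $\sqrt T\le R\le T$. For every $A$ there is an optimizer with $SR\le C_{\mathcal B}\,T(R/T)^{1/p}$ for all $B\in\mathcal B$ and all $R$-learners.
- **(b)** For all $m,n\ge2$ there are such a set $\mathcal B$, a matrix $A$ and constants $c,C>0$ with the following property. If $C\sqrt T\le R\le cT$, every optimizer has $\mathbb E\,SR\ge c\,T(R/T)^{1/p}$ for some $B\in\mathcal B$ and some deterministic $R$-learner.

The results are sharp in $T$ and $R$. The constants are very large, and we make no claim of computational efficiency.

The central quantity in the proofs is *credit*, meaning negative regret. Exploration gives the learner credit, which it can later spend on bad responses. This obstacle is also noted in [ZLCS]. Our algorithms limit credit, and our lower bounds show that some credit is unavoidable.

## 2. Basic tools

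Every $R$-learner satisfies

$$-t\le r_k(t)\le R\qquad\text{for all }k\text{ and all }t\le T.\tag{1}$$

The lower bound is immediate. For the upper bound, an action maximizing $r_k(t)$ is a best response to the average of $x_1,\dots,x_t$. If the optimizer plays that average from then on, this regret never decreases. A similar observation appears in [ZLCS].

Next is the usual commitment bound [DSS, LC, ZMM]. Suppose $r_j(t)\ge R-\beta$, and the optimizer then always plays a point $x$ where $j$ has margin at least $\mu>0$. The learner can put total weight at most $\beta/\mu$ on other actions. Hence

$$SR\le t+T\,(V-a_j(x))+\beta/\mu.\tag{2}$$

For an integer $1/\eta$, let $\Gamma=\Delta_m\cap\eta\mathbb Z^m$. A labelling of $\Gamma$ by actions is *consistent* with $B$ if each label has gap at most $\eta$ at its point. The next lemma uses the query simulation of [BSV].

**Lemma 5.** For $R\ge1$, a consistent labelling can be found in at most $K_0R$ rounds, where $K_0=K_0(\eta,m,n)$ is an integer.

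*Proof.* To label $x$ at time $t$, play it for $L=\lceil n(R+t)/\eta\rceil$ rounds. Take the action $k$ with the largest total weight. For $l\in BR(x)$, the regret $r_l$ rises by at least $L\operatorname{gap}_k(x)/n$. By (1) it rises by at most $R+t$, so $\operatorname{gap}_k(x)\le\eta$. Each query multiplies $R+t$ by at most $2+n/\eta$. ∎

We use three standard facts.

- **Hedge [CL].** With at most three actions and payoffs in $[-3,3]$, Hedge tuned to horizon $T$ has regret at most $h$ on every prefix.
- **Online gradient descent [Z].** On a compact convex set of diameter $D$, with linear losses of norm at most $G$, the regret is at most $DG\sqrt T$ on every prefix of length at most $T$.
- **Hoffman's bound [H].** For a fixed feasible finite system of linear inequalities, the distance to the solution set is at most a constant times the largest violation.

## 3. Proof of Theorem 2

Parametrize $\Delta_2$ by $z\in[-1,1]$. In both games let

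$$a_1=1+z,\quad a_2=0,\quad a_3=2,\qquad u_1=0,\quad u_2=z.$$

Let $u_3=-2$ in $B_1$ and $u_3=2z-\frac12$ in $B_2$. Both games are regular. Their Stackelberg values are $1$ and $2$.

In *phase 1*, both learners run Hedge on actions $\{1,2\}$. The phase ends at the first time $\tau$ at which $Z_\tau:=\sum_{t\le\tau}z_t\ge R$, with $\tau=\infty$ if there is none. The probability $\alpha=\Pr(\tau\le T/2)$ is the same in both games.

**The learner for $B_2$** then starts a fresh Hedge on all three actions. In phase 1 we have $r_1,r_2\le h$ and $r_3=r_2+Z_t-t/2\le h+R+1$. So it is an $(R+2h+1)$-learner.

As long as only actions 1 and 2 are used, $r_2(t)=\sum_{s\le t}y_{s,1}z_s$. The optimizer's total payoff is then

$$t-\sum_{s\le t}y_{s,2}+r_2(t).\tag{3}$$

Thus a first phase of length $\ell$ pays at most $\ell+h$. No round pays more than $2$, so

$$SR_2\ge(1-\alpha)T/2-h.$$

**The learner for $B_1$** puts $\mu=\sqrt{R/T}\le1$. In *phase 2* it runs a fresh Hedge on $\{1,2\}$ with the shifted payoffs $(0,z+\mu)$. Let $N_1,N_2$ be the total weights of the two actions in this phase. The phase ends once $N_2\ge\sqrt{TR}$. In *phase 3* it runs a fresh Hedge on $\{1,2\}$ with the true payoffs.

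When phase 2 begins, $r_1=r_2-Z_\tau\le h-R$. During phase 2, $r_1$ rises by at most $h+\mu N_2\le h+R+1$, and $r_2$ rises by at most $h-\mu N_1$. Hence on every play

$$r_3(T)\le r_1(T)\le3h+1,\qquad r_2(T)\le3h-\mu N_1.$$

By (3), $SR\ge N_2+\mu N_1-3h$. If $\tau\le T/2$, then either $N_2\ge\sqrt{TR}$ or $N_1+N_2\ge T/2$. In both cases $N_2+\mu N_1\ge\sqrt{TR}/2$. Therefore

$$SR_1\ge\alpha\sqrt{TR}/2-3h.$$

Eliminating $\alpha$ proves the theorem. ∎

**Randomized learners.** Our upper bounds use only that (1) holds on the realized play. If (1) fails with probability $q$, the expected Stackelberg regret increases by at most $qT$.

A guarantee that holds only in expectation, which [ZMM] also allow, is not enough for the rate in Theorem 1. To see this, take $R=T^{1/3}f^{2/3}$. In $B_2$, run the learner above with probability $f/R$ and plain Hedge otherwise. Its expected regret is $O(f)$. Since $SR\ge0$ on every play of that game, Theorem 2 forces expected Stackelberg regret $\Omega(T^{2/3}f^{1/3})$ in one of the two games.

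## 4. Proofs of Theorems 3 and 1

In this section $c,C>0$ depend only on $(A,B)$ and may change from line to line. We assume $\delta$ is small in terms of $(A,B)$. If a step is undefined because $\delta$ is not small enough, the optimizer plays arbitrarily. We round $R$ up to an integer.

The optimizer first identifies an optimal vertex coarsely. It then locates that vertex to accuracy $O_\delta(R/L)$ in $O_\delta(L)$ rounds, while giving only $O_\delta(R)$ credit against the actions that tie there.

### 4.1 Coarse information

For nonempty $I\subseteq[m]$ and $S\subseteq[n]$, put

$$F(I,S)=\{x\in\Delta_m:\operatorname{supp}x\subseteq I,\ S\subseteq BR(x)\}.$$

The sets with $j\in S$ include every nonempty face of $E_j$, and each is a face of $E_j$ or empty.

**Lemma 6.** From a consistent labelling with $\eta=\delta^6$, the optimizer can compute an action $j$ and the following data, for some vertex $x^*$ of $E_j$ with $a_j(x^*)=V$:

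1. the sets $I=\operatorname{supp}x^*$ and $S^*=BR(x^*)$;
2. a point $\xi\in\Delta_m$ with support $I$ and $\|\xi-x^*\|\le\delta^2$;
3. the list of *good* sets, meaning the nonempty $S$ with $F(I,S)\subseteq\{x^*\}$;
4. a point $x^\circ$ at which $j$ has margin at least $c$.

*Proof.* Let $\Gamma_k$ be the set of grid points labelled $k$. Let $\hat F(I,S)$ consist of the $x\in\Delta_m$ supported in $I$ that lie within $\delta^3$ of $\Gamma_k$ for every $k\in S$.

Given $x\in E_k$, mix in a point of positive margin with weight $C\eta$, and round to the grid. This gives a grid point within $C\eta$ of $x$ where the margin of $k$ exceeds $\eta$. It must be labelled $k$. Hence $F\subseteq\hat F$.

Conversely, on $\hat F(I,S)$ every action in $S$ has gap at most $C\delta^3$. If $F$ is empty, compactness shows that $\hat F$ is empty. Otherwise Hoffman's bound puts $\hat F$ within $C\delta^3$ of $F$.

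There are finitely many sets $F(I,S)$. So tests at tolerance $\delta^2$ decide exactly which are empty, which are single points, and which of those points coincide. For the same reason, maximizing the estimated value of $a_j$ over the single points with $j\in S$ yields an exact maximizer $(x^*,j)$.

Among the pairs with $F(I,S)=\{x^*\}$, the smallest $I$ is $\operatorname{supp}x^*$ and the largest $S$ is $BR(x^*)$. Choosing $\xi\in\hat F(I,S^*)$ gives items 1–3.

Let $x^\circ$ be the average of $\Gamma_j$. The margin of $j$ is at least $-\eta$ on $\Gamma_j$. By regularity it is at least $c$ on a fixed positive fraction of $\Gamma$, and all those points lie in $\Gamma_j$. Concavity gives item 4. ∎

Only finitely many pairs $(x^*,j)$ can occur, so our constants may depend on this pair.

Let $y^*$ be uniform on $S^*$. Let $P$ be the orthogonal projection onto $\{z\in\mathbb R^m:\operatorname{supp}z\subseteq I,\ \sum_iz_i=0\}$. Call $y\in\Delta_n$ *good* if $S(y)=\{k:y_k\ge\delta\}$ is good. In particular, $y^*$ is good.

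**Lemma 7.** If $y$ is not good, then $\|PB(y-y^*)\|\ge c$.

*Proof.* For each nonempty $S$ that is not good, fix $x_S\in F(I,S)\setminus\{x^*\}$. Since $F(I,S^*)=\{x^*\}$, we have $\max_ku_k(x_S)-x_S^\top By^*\ge c$.

For $S=S(y)$ we have $x_S^\top By\ge\max_ku_k(x_S)-n\delta$. Also $x^{*\top}B(y-y^*)\le0$. Thus $(x_S-x^*)^\top B(y-y^*)\ge c-n\delta$. Finally, $x_S-x^*$ lies in the range of $P$ and has norm at most $\sqrt2$. ∎

### 4.2 A controller that gives bounded credit

A *run* has two parameters: an integer $\beta\ge1$, and a matrix $H=PH$ with $\|H\|\le\sqrt{mn}$, which is a guess for $PB$. Put $\rho=\beta/\delta$ and $t_0=\beta/\delta^2$.

The run has its own clock. It starts at $t_0$, after $t_0$ fictitious rounds of $(\xi,y^*)$. Let $\bar x_t,\bar y_t$ be the averages over the run, including the fictitious rounds. Define

$$M_t=\sum_{s\le t}x_sy_s^\top-t\,\bar x_t\bar y_t^\top,\qquad G_t=H+M_t/\rho,\qquad d_t=\bar y_t-y^*.$$

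The optimizer plays

$$x_{t+1}=\bar x_t-\frac\rho t\,v_t,\qquad v_t=\frac{G_td_t}{3-\|d_t\|^2}.$$

The analysis uses a nearly conserved quantity, in the spirit of Lyapunov arguments in adaptive control:

$$\Pi(G,d)=\|G\|^2+\frac{\|Gd\|^2}{3-\|d\|^2}.$$

**Lemma 8.** Whatever the learner does, $\Pi(G_t,d_t)\le\|H\|^2+C\delta^2$ and $\|M_t\|\le C\rho$. Every $x_t$ lies in $\Delta_m$, has support $I$, and is within $C\delta$ of $x^*$.

*Proof.* Let $q=d_{t+1}-d_t=(y_{t+1}-\bar y_t)/(t+1)$. Expanding the definition of $M_t$ gives $M_{t+1}-M_t=t(x_{t+1}-\bar x_t)q^\top$. Hence

$$G_{t+1}=G_t-v_tq^\top.$$

Drop the index $t$. The derivative of $\Pi$ at $(G,d)$ in the direction $(-vq^\top,q)$ is

$$-2v^\top Gq+2v^\top\big(Gq-v\langle q,d\rangle\big)+2\|v\|^2\langle d,q\rangle=0 .$$

Along the step, the denominator in $\Pi$ stays in $[1,3]$. Also $\|v\|\le\sqrt2\|G\|$ and $\|q\|\le\sqrt2/(t+1)$. So the second derivative along the step is at most $C\|G\|^2\|q\|^2$ in absolute value. By Taylor's theorem, $\Pi$ grows by a factor of at most $1+C/(t+1)^2$.

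Initially $\Pi=\|H\|^2$. Therefore at all times

$$\Pi\le\|H\|^2e^{C/t_0}\le\|H\|^2+C\delta^2.$$

Consequently $G_t$, $v_t$ and $M_t/\rho$ have norm at most $C$.

By induction, $G_t=PG_t$ and $v_t=Pv_t$. Since $\bar x_{t+1}-\bar x_t=-\rho v_t/(t(t+1))$, the vector $x_{t+1}-\xi$ lies in the range of $P$ and has norm at most $C\rho/t_0=C\delta$. The coordinates of $x^*$ in $I$ are positive constants, so the remaining claims follow. ∎

The run is *abandoned* as soon as $\bar y_t$ is not good. It *succeeds* if it completes a prescribed number $L$ of real rounds without being abandoned. Call $\beta$ *admissible* at a given moment if $r_k\ge R-\beta$ for all $k\in S^*$.

**Lemma 9.** Suppose $\beta$ is admissible when the run starts.

1. Whenever $\bar y_t$ is good, $\|\bar x_t-x^*\|\le C\beta/(\delta^2t)$.
2. When the run ends, $\beta/\delta^3$ is admissible.
3. If $\|H-PB\|\le\delta$, the run is not abandoned.

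*Proof.* The regret within the run, including the fictitious rounds, is

$$\tilde r_k(t)=t\,\bar x_t^\top B(e_k-\bar y_t)-\langle B,M_t\rangle.\tag{4}$$

Let $k\in S^*$. The fictitious rounds contribute $t_0(\xi-x^*)^\top B(e_k-y^*)$, which has absolute value at most $C\beta$. The real rounds contribute at most $\beta$, by admissibility and (1).

By Lemma 8, $\bar x_t$ is close enough to $x^*$ that $BR(\bar x_t)\subseteq S^*$. Taking $k\in BR(\bar x_t)$ in (4) gives

$$t\sum_l\bar y_{t,l}\operatorname{gap}_l(\bar x_t)-\langle B,M_t\rangle\le C\beta.\tag{5}$$

*Part 1.* By (5) and Lemma 8, every action in $S=S(\bar y_t)$ has gap at most $C\rho/(\delta t)=C\beta/(\delta^2t)$ at $\bar x_t$. If $F(I,S)=\{x^*\}$, apply Hoffman's bound. If $F(I,S)$ is empty, the largest of these gaps is at least $c$, and the claim holds after enlarging $C$.

*Part 2.* For $k\in S^*$ we have $x^{*\top}B(e_k-\bar y_t)\ge0$. So whenever $\bar y_t$ is good, (4) and part 1 give

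$$\tilde r_k(t)\ge-Ct\|\bar x_t-x^*\|-C\rho\ge-C\beta/\delta^2.$$

The run ends at most one round after such a time. Hence $r_k$ falls by at most $C\beta/\delta^2$ during the run, which proves part 2 for small $\delta$.

*Part 3.* Gaps are nonnegative and $M_t=PM_t$, so (5) gives $\langle PB,G_t-H\rangle\ge-C\delta$. Since $G_t-H$ is bounded, also $\langle H,G_t-H\rangle\ge-C\delta$. Lemma 8 now yields

$$\|G_t-H\|^2+\frac{\|G_td_t\|^2}{3-\|d_t\|^2}=\Pi(G_t,d_t)-\|H\|^2-2\langle H,G_t-H\rangle\le C\delta.$$

Thus $\|PBd_t\|\le C\sqrt\delta$, and $\bar y_t$ is good by Lemma 7. ∎

Part 2 holds even when the guess $H$ is wrong, and its bound does not depend on $L$. This lets the optimizer try all guesses.

### 4.3 Proof of Theorem 3

First apply Lemmas 5 and 6. Let $H_1,\dots,H_N$ be a $\delta$-net of $\{H=PH:\|H\|\le\sqrt{mn}\}$. This set contains $PB$, and we may take $N$ to depend only on $\delta,m,n$. Put

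$$\beta_1=(K_0+1)R,\quad\beta_{i+1}=\beta_i/\delta^3,\quad\beta^*=\beta_{N+1},\quad L=\lceil\sqrt{T\beta^*}\rceil,\quad\varepsilon=\delta^{-1}\sqrt{\beta^*/T}.$$

Note that $\beta^*/R$ depends only on $\delta,m,n$. If $\varepsilon>1$ or $K_0R+NL>T$, the trivial bound $SR\le T$ suffices.

Otherwise perform the runs $(\beta_i,H_i)$ in order until one succeeds. By (1) and Lemma 9, each $\beta_i$ is admissible when it is used, and some run succeeds. At that moment $\beta^*$ is admissible, and the final average $\bar x$ satisfies $\|\bar x-x^*\|\le\beta^*/L\le\delta\varepsilon$.

Commit to $(1-\varepsilon)\bar x+\varepsilon x^\circ$. At this point $j$ has margin at least $c\varepsilon-C\delta\varepsilon\ge c\varepsilon/2$, and $a_j\ge V-C\varepsilon$. By (2),

$$SR\le K_0R+NL+C\varepsilon T+C\beta^*/\varepsilon.$$

For small $\delta$ we have $C\le1/\delta$. So the right side is at most $K(\delta,m,n)\sqrt{TR}$. ∎

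### 4.4 Proof of Theorem 1

**(b) implies (a).** Put $\omega=g/\sqrt{Tf}$ and $R=\omega f$. Let $\delta=\delta(T)\to0$ so slowly that $K(\delta,m,n)\le\sqrt\omega$ for large $T$. For any fixed game and learner, eventually $\delta\le\delta_0(A,B)$ and $Cf\le R\le T$. Theorem 3 then gives $SR\le\sqrt\omega\sqrt{T\omega f}=g$.

**(a) implies (b).** Use the games of Theorem 2. For each $T$, choose a $(3h+1)$-learner for $B_1$ whose expected Stackelberg regret is within $g(T)$ of the supremum over all such learners. This sequence is $f$-no-regret. By (a), the supremum is therefore at most $C'g(T)$ for some $C'$ and all large $T$.

Apply Theorem 2 with $R=16(C'g+3h)^2/T$, which is at most $T$ for large $T$. It gives $SR_2\ge T/4-h$.

If (b) fails, then $R+2h+1=O(f)$ along an infinite set of horizons. Use the learner for $B_2$ at those horizons and Hedge at the others. This learner is $f$-no-regret and causes linear Stackelberg regret infinitely often, contradicting (a). ∎

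## 5. Proof of Theorem 4(a)

In this section constants depend only on $\mathcal B$. If the horizon ends during exploration, $SR$ is at most the exploration time, which our bounds include.

### 5.1 Localization

Consider the $m$-dimensional polyhedron $\{(x,\lambda):x\in\Delta_m,\ u_k(x)\le\lambda\ \text{for all }k\}$. Nondegeneracy says that at most $m$ inequalities are tight at any point. So at each vertex exactly $m$ are tight, and they are linearly independent.

It follows that each nonempty $E_j$ is a simple polytope of dimension $m-1$. It is defined by nonnegativity of the *slacks* $x_l$ and $u_j-u_k$ for $k\ne j$. Exactly $m-1$ slacks vanish at each vertex. In particular, $B$ is regular.

*Name* each vertex by its support and its set of best responses. By the linear independence just noted, small perturbations of $B$ preserve nondegeneracy and the list of names, and they move the vertices continuously.

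**Lemma 10.** There is a compact set $\mathcal B'$ of nondegenerate matrices with the following property. For each $\kappa>0$, the optimizer can find in $O_\kappa(R)$ rounds a compact convex set $\mathcal K$ with $B\in\mathcal K\subseteq\mathcal B'$. Over $\mathcal K$ the list of names is constant, and each named vertex varies by at most $\kappa$.

*Proof.* Call two matrices equivalent if they have the same regions $E_k$. Let $[B]$ be the class of $B$ in $\mathcal B$.

Take a sequence of labellings with $\eta\to0$. Suppose two sequences in $\mathcal B$ are consistent with them and converge to $B'$ and $B''$. If $k$ has positive margin at $x$ under $B'$, all grid points near $x$ are eventually labelled $k$. Hence $x\in E_k(B'')$. Such points are dense in $E_k(B')$. By symmetry, $B'$ and $B''$ are equivalent.

This has two consequences. First, equivalence is a closed relation on $\mathcal B$. Second, by compactness, all matrices in $\mathcal B$ consistent with the observed labels lie within $o(1)$ of $[B]$ as $\eta\to0$, uniformly in $B$ and the labels.

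A convex combination of equivalent matrices has the same best responses as they do at every $x$. So $\bigcup_{B\in\mathcal B}\operatorname{conv}[B]$ consists of nondegenerate matrices. It is compact by closedness and Carathéodory's theorem. Let $\mathcal B'$ be a small closed neighbourhood of it in $[0,1]^{m\times n}$.

Apply Lemma 5, and let $\mathcal K$ be the convex hull of the consistent matrices in $\mathcal B$. It lies within $o(1)$ of $\operatorname{conv}[B]$, on which the named vertices are constant. Uniform continuity finishes the proof for a small constant $\eta$. ∎

Over $\mathcal B'$, let $N$ bound the number of vertices, and let $\gamma\in(0,1]$ bound from below every nonzero slack at a vertex. Fix

$$\theta=\gamma/(4N),\qquad\kappa=\theta\gamma/(16m^{3/2}).$$

Slacks are at most $1$ and are $\sqrt m$-Lipschitz.

The next lemma runs gradient descent against the learner. This idea is used with payments in [ZLCS].

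**Lemma 11.** Fix $y^\circ\in\Delta_n$. Suppose that in each round the optimizer selects a named vertex at which all actions in $\operatorname{supp}y^\circ$ are best responses. It can play a point within $\kappa$ of that vertex, with the same support, so that $\sum_ky^\circ_kr_k$ never falls more than $\sqrt{2mnT}$ below its initial value.

*Proof.* Run online gradient descent on $\mathcal K$ with losses $B'\mapsto x_t^\top B'(y^\circ-y_t)$. Let $x_t$ be the selected vertex, computed for the current iterate. Under that iterate $y^\circ$ is a best response to $x_t$, so the iterate's loss is nonnegative. The regret bound shows that the cumulative loss of the true $B$ is at least $-\sqrt{2mnT}$. This cumulative loss is the change in $\sum_ky_k^\circ r_k$. ∎

### 5.2 Optimizing one action

**Lemma 12.** Let $b$ be an integer at least $R$ plus the elapsed time. Let $E_j\ne\emptyset$, $V_j=\max_{E_j}a_j$ and $0<\varepsilon\le1$. In $Cb/\varepsilon$ rounds the optimizer can find a point where $j$ has margin at least $c\varepsilon$ and $a_j\ge V_j-C\varepsilon$.

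*Proof.* Write $a=a_j$.

**Algorithm.** We build faces $E_j=F_0\supset F_1\supset\cdots$. The face $F_{i+1}$ is obtained from $F_i$ by setting one more slack $s_i$ to zero. Stage $i$ works on $F_i$, so there are at most $m$ stages.

A stage consists of epochs. In an epoch with block length $L$, select each vertex $v$ of $F_i$ for $L$ consecutive rounds. Let $\bar x_v$ be the average play in that block. Put $\hat a_v=a(\bar x_v)$ and $\hat D=\max_v\hat a_v-\min_v\hat a_v$.

Initially $L=b$. After each epoch apply the first rule that fits. The constants $\Lambda_i$ are chosen below.

- If $L\ge b/\varepsilon$, stop.
- If $\hat D\le\Lambda_ib/L$, double $L$.
- Otherwise call $v$ *high* if $\hat a_v\ge\max_{v'}\hat a_{v'}-\theta\hat D$. Choose a new slack $s_i$ that vanishes at all high vertices. Start stage $i+1$ with the same $L$.

Let $L_i$ be the last block length of stage $i$. The elapsed time is always at most $CL$, which gives the time bound.

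In stage $i$, let $S$ contain $j$, with $\ell_j=b$. It also contains each $k$ for which $u_j-u_k$ is some $s_{i'}$ with $i'<i$, with $\ell_k=L_{i'}$. All plays of the stage come from a single application of Lemma 11, with $y_k^\circ\propto1/\ell_k$ on $S$.

**Invariants.** Let $D_i=\max_{F_i}a-\min_{F_i}a$. We prove by induction that throughout stage $i$:

1. $F_i$ contains a maximizer of $a$ on $E_j$;
2. $r_k\ge-C\ell_k$ for all $k\in S$;
3. $D_i\le Cb/L$.

Constants at stage $i$ may depend on $\Lambda_0,\dots,\Lambda_{i-1}$. Only the constant in invariant 3 may also depend on $\Lambda_i$.

*Invariant 2.* At the start of the stage it holds for old actions by induction, and for a newly added action by (1). Lemma 11 and $\sqrt T\le b$ give $\sum_{k\in S}(b/\ell_k)r_k\ge-Cb$ throughout the stage. Each term is at most $R\le b$, so each term is at least $-Cb$.

*Estimation error.* Over a block, $r_j-r_k$ changes by $L(u_j-u_k)(\bar x_v)$. Coordinate slacks already set to zero vanish at every play. Invariant 2 and (1) therefore give

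$$|s_{i'}(\bar x_v)|\le CL_{i'}/L\qquad(i'<i).\tag{6}$$

The $m-1$ slacks vanishing at $v$ are affine coordinates, so

$$a(x)-a(v)=\sum_s\lambda_s\,s(x),\qquad\lambda_s=\frac{a(v_s)-a(v)}{s(v_s)}.$$

Here $v_s$ is the neighbour of $v$ along the edge on which $s$ becomes positive.

If $s=s_{i'}$ with $i'<i$, then $v,v_s\in F_{i'}$, so $|\lambda_s|\le D_{i'}/\gamma\le Cb/L_{i'}$. For the other slacks, $v,v_s\in F_i$, so $|\lambda_s|\le D_i/\gamma$, while $|s(\bar x_v)|\le\sqrt m\,\kappa$. With (6) this gives

$$|\hat a_v-a(v)|\le e:=C_ib/L+\theta D_i/16,\tag{7}$$

where $C_i$ does not depend on $\Lambda_i$. Set $\Lambda_i=32C_i/\theta$.

*Invariant 3.* In the first epoch of a stage it follows from $D_0\le1$ or from $D_i\le D_{i-1}$. After a doubling it follows from (7) and $D_i\le\hat D+2e$.

*Invariant 1 and existence of $s_i$.* Suppose the third rule applies. Then $C_ib/L\le\theta\hat D/32$. Since $|\hat D-D_i|\le2e$, we get $D_i/2\le\hat D\le2D_i$ and $e\le\theta D_i/8$. In particular $D_i>0$. It follows that a maximizing vertex $v_+$ of $F_i$ is high, and that every high vertex has value at least $V_j-3\theta D_i$.

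Suppose no new slack vanishes at all high vertices. Then at their average $z$, every slack other than $s_0,\dots,s_{i-1}$ is at least $\gamma/N=4\theta$. Let $v_-$ minimize $a$ on $F_i$. The point $z+4\theta(v_+-v_-)$ lies in $F_i$ and has value at least $V_j+\theta D_i$, a contradiction. So $s_i$ exists, and $v_+\in F_{i+1}$.

**Output.** Let $z_i$ be the average of the points $\bar x_v$ in the last epoch of stage $i$. By (6), (7) and the invariants,

$$a(z_i)\ge V_j-Cb/L_i,\qquad s_{i'}(z_i)\ge-CL_{i'}/L_i\quad(i'<i).$$

Every other slack at $z_i$ is at least $\gamma/N-\sqrt m\,\kappa\ge2\theta$.

For a small constant $\alpha>0$, output

$$x=\frac1W\sum_i\alpha^iL_iz_i,\qquad W=\sum_i\alpha^iL_i=\Theta(b/\varepsilon).$$

Then $a(x)\ge V_j-C\varepsilon$. Each chosen slack satisfies

$$Ws_i(x)\ge\alpha^iL_i(2\theta-Cm\alpha)\ge cb.$$

All other slacks are at least $2\theta$. So the margin is at least $c\varepsilon$. ∎

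### 5.3 The three rates

**General case.** Apply Lemma 10. Then apply Lemma 12 to each nonempty $E_j$ in turn. This takes at most $CR/\varepsilon^n$ rounds. Commit to the output with the largest value of its $a_j$. By (1) and (2),

$$SR\le C\big(R/\varepsilon^{n+1}+\varepsilon T\big).$$

Take $\varepsilon=(R/T)^{1/(n+2)}$.

**The cases $m=2$ and $n=2$.** We may assume that $\varepsilon$ is small, since otherwise the bound is trivial. Each vertex is now either a corner of $\Delta_m$, which is known exactly, or a point on an edge of $\Delta_m$ where exactly two actions $k,l$ tie.

For a tie vertex, let $b$ be as in Lemma 12. Apply Lemma 11 with $y^\circ=(e_k+e_l)/2$ for $\lceil b/\varepsilon\rceil$ rounds. Both $r_k$ and $r_l$ stay in $[-Cb,R]$. So the average play $\bar x$ satisfies $|(u_k-u_l)(\bar x)|\le C\varepsilon$. By nondegeneracy and compactness, $u_k-u_l$ has absolute slope at least $c$ along the edge. Hence $\bar x$ is within $C\varepsilon$ of the vertex.

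After estimating all vertices, choose the pair $(\bar x,j)$ with the largest $a_j(\bar x)$, where $j$ is a best response at the corresponding vertex. Compute the average of the vertices of $E_j$ for any matrix in $\mathcal K$. At this point $j$ has true margin at least $2\theta$. Mixing it into $\bar x$ with weight $C\varepsilon$ gives margin at least $c\varepsilon$ and value at least $V-C\varepsilon$. Commit to the result.

If $m=2$, there are at most $n-1$ tie vertices. Exploration takes at most $CR/\varepsilon^{n-1}$ rounds, so $SR\le C(R/\varepsilon^n+\varepsilon T)$. Take $\varepsilon=(R/T)^{1/(n+1)}$.

If $n=2$, all tie vertices use the same $y^\circ$. A single application of Lemma 11, with $b=O(R)$, handles them all and keeps both regrets above $-CR$. So $SR\le C(R/\varepsilon+\varepsilon T)$. Take $\varepsilon=\sqrt{R/T}$. ∎

## 6. Proof of Theorem 4(b)

Duplicating a row in both matrices preserves nondegeneracy and any lower bound. So it suffices to treat $m\in\{2,3\}$.

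For $n=2$ this is a known-payoff bound, as in [LC]. Delete action 3 from the first game of Section 3. Start that learner in phase 2, with $R/2$ in place of $R$. Its regret is at most $R/2+2h+1\le R$, and $SR\ge\sqrt{TR/2}-2h$.

From now on $n\ge3$. Constants depend only on $m,n$.

### 6.1 The learner may move second

A *responder* is a deterministic rule that chooses its action after seeing the optimizer's current move. We simulate responders using the response-based approachability method of Bernstein and Shimkin [BS].

The learner maintains a virtual play $(x'_s,y'_s)$ and the matrix

$$X_t=\sum_{s\le t}\big(x_sy_s^\top-x'_sy_s'^\top\big).$$

By a fixed rule it picks a saddle point $(x'_{t+1},y_{t+1})$ of $x^\top X_ty$, with $x$ maximizing. It plays $y_{t+1}$, and lets $y'_{t+1}$ be the responder's answer to $x'_{t+1}$.

The saddle inequalities give $\langle X_t,X_{t+1}-X_t\rangle\le0$. Hence $\|X_T\|^2\le2T$. So all regrets in the real and virtual plays differ by $O(\sqrt T)$.

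If the optimizer is deterministic, $x'_t$ is a fixed function of $y'_1,\dots,y'_{t-1}$, whatever the responder. It therefore suffices to prove the following.

**Claim.** For some $\varepsilon=\Theta((R/T)^{1/p})$ there are $O(1)$ matrices $B^\sigma\in\mathcal B$, each with a responder of regret at most $R/2$, such that every deterministic optimizer has $SR\ge-C\varepsilon^2T$ for all $\sigma$ and $SR\ge c\varepsilon T$ for some $\sigma$.

Indeed, the simulating learners are $R$-learners because $R\ge C\sqrt T$. Averaging over $\sigma$ and the optimizer's randomness gives expected Stackelberg regret at least $c\varepsilon T-C\varepsilon^2T-C\sqrt T$. This is $\Omega(\varepsilon T)$ in the stated range of $R$.

### 6.2 The games

Let $J=\{2,\dots,n\}$ if $m=2$, and $J=[n]$ if $m=3$. Then $\nu:=|J|=p-2\ge2$. Each $j\in J$ has a small parameter $s_j\ge0$ and a *partner* $\pi(j)$. In this subsection $x_1,x_2,x_3$ denote coordinates.

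**Base actions for $m=2$.** Put

$$u_1=0,\quad a_1=-1,\qquad u_2=\tfrac14+s_2-x_1,\quad a_2=x_1-\tfrac14,\qquad\pi(2)=1.$$

**Base actions for $m=3$.** With indices modulo 3, put

$$\varphi_i=x_i-x_{i+1}+s_i(1-3x_{i+2}).$$

These three affine functions on a plane all vanish at $o=(\frac13,\frac13,\frac13)$. So they satisfy a linear relation $\sum_i\alpha_i\varphi_i=0$. At $s=0$ the relation is unique up to scale and has equal coefficients. We may therefore take $\alpha_i=1+O(\|s\|)$, continuous in $s$. Define

$$u_1=0,\qquad u_i-u_{i+1}=\alpha_i\varphi_i,\qquad a_i=2x_{i+1}-1,\qquad\pi(i)=i+1.$$

These three actions divide the triangle along three segments. The segment between $i$ and $i+1$ joins $o$ to the point with $x_{i+2}=0$ and $x_{i+1}=(1+s_i)/2$.

**Remaining actions.** Fix $\frac35<\theta_3<\dots<\theta_n<1$. The first remaining action has partner 1, and each later action $k$ has partner $k-1$. Put

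$$u_k=u_{\pi(k)}+x_1-\theta_k+s_k,\qquad a_k=\theta_k-x_1.$$

These actions cut parallel strips from the region of action 1, at $x_1=\theta_k-s_k$.

Let $\mathcal B$ be the set of these matrices for $s\in[0,s_0]^J$, with $s_0$ a small constant. It is compact. From the description of the regions, its members are nondegenerate. The matrix $A$ does not depend on $s$, and the pairs $\{j,\pi(j)\}$ are distinct. Checking vertices gives $\max_{E_j}a_j=s_j$ for $j\in J$.

For $\sigma\in\{0,1,2,3\}^J$, let $B^\sigma$ have $s=\varepsilon\sigma$. Then $V=\varepsilon\max_j\sigma_j$.

Let the *zone* $Z_j$ be the set swept by the boundary between $j$ and $\pi(j)$ as $s_j$ ranges over $[0,3\varepsilon]$, with $o$ removed. The zones are disjoint thin wedges or strips. Give $x$ the *weight* $w(x)=\|x-o\|\le1$ in a wedge, and $w(x)=1$ in a strip. For small $\varepsilon$ and a constant $C_1\ge1$, the formulas give the following properties.

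- **(P1)** At each point outside the zones, some action is a best response for every $\sigma$. It pays the optimizer at most $0$, as one sees by taking $\sigma=0$.
- **(P2)** At each point of $Z_j$, a best response in $\{j,\pi(j)\}$ can be determined from $\sigma_j$ alone. It pays the optimizer at most $\varepsilon\sigma_j$.
- **(P3)** In $Z_j$, $|u_j-u_{\pi(j)}|\le C_1\varepsilon w$. Every other action is worse than both by at least $w/C_1$.
- **(P4)** In $Z_j$, $a_{\pi(j)}\le-1/C_1$ and $a_j\le C_1w$.

To check (P3) in a wedge, note that differences between base actions scale linearly along rays from $o$. At the outer end of the wedge, the paired actions differ by $O(\varepsilon)$ and the third is worse by $\frac12+O(\varepsilon)$. The remaining actions are worse by a constant, because $x_1\le\frac12+O(\varepsilon)$ there. In a strip, (P3) follows from the fixed spacing of the thresholds.

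For (P4) in the wedge $Z_i$, use $x_{i+2}\le\frac13$ and $a_i\le2(x_{i+1}-\frac13)$. In a strip, use $\theta_k>\frac35$ and the spacing.

### 6.3 The responders

Put

$$\lambda=\frac1{4\nu C_1^2},\qquad\varepsilon=\Big(\frac{\lambda^\nu R}T\Big)^{1/(\nu+2)},\qquad W_q=R(\lambda/\varepsilon)^q.$$

For small $R/T$ we have $R=W_0<W_1<\dots<W_\nu=\varepsilon^2T$.

Initially all zones are *hidden*. The *load* of a zone is the total weight of the visits made while it is hidden. Outside the zones and in revealed zones, the responder uses the best responses from (P1) and (P2).

In stage $q=1,\dots,\nu$, the zones indexed by $j_1,\dots,j_{q-1}$ have been revealed. On a visit to a hidden zone $Z_j$, the responder picks, by a fixed rule,

$$k\in\{j,\pi(j)\}\setminus\{j_{q-1},\pi(j_{q-1})\}.$$

Such a $k$ exists because the pairs are distinct. In stage 1 it picks $k=j$. It then plays the *other* member of $\{j,\pi(j)\}$, and we say that $k$ is *charged*. When the load of a hidden zone reaches $W_q$, that zone is revealed, its index is called $j_q$, and the stage ends.

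After stage $\nu$ there is one exception to best responding. Suppose $\sigma$ has a unique maximizer $j$, and $j\notin\{j_\nu,\pi(j_\nu)\}$. Then the responder *punishes* the next $\lfloor\lambda\varepsilon T\rfloor$ visits to $Z_j$ by playing $\pi(j)$.

**The regret is at most $R/2$.** By (P3), $r_k$ increases only when $k$ is charged, or during punishment when $k=j$. Loads in stage $q$ are at most $2W_q$. So the charges to $k$ in stage $q$ raise $r_k$ by at most

$$2\nu C_1\varepsilon W_q=\frac{W_{q-1}}{2C_1}.$$

For $q=1$ this is at most $R/2$.

If $k$ is charged in a stage $q\ge2$, then $k\notin\{j_{q-1},\pi(j_{q-1})\}$. The visits to $Z_{j_{q-1}}$ while it was hidden lowered $r_k$ by at least $W_{q-1}/C_1$. This covers the charges of stage $q$.

Punishment raises $r_j$ by at most $C_1\lambda\varepsilon^2T\le W_\nu/C_1$. This is covered by the visits to $Z_{j_\nu}$ while it was hidden. No zone is used twice in this accounting, so $r_k(T)\le R/2$ for all $k$.

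### 6.4 The optimizer's loss

By (P4), rounds in hidden zones pay at most $2\nu C_1W_\nu=O(\varepsilon^2T)$ in total. Count these rounds as paying $0$. This overstates $SR$ by at most $O(\varepsilon^2T)$. With this convention no round pays more than $V$, which proves the first half of the Claim.

Fix a deterministic optimizer. The play does not depend on $\sigma_j$ until after $Z_j$ is revealed. So we may choose the coordinates of $\sigma$ in order of revelation. During the first $\lceil T/2\rceil$ rounds, use these rules.

- If $\nu\ge3$, set $\sigma_{j_1}=1$, and set $\sigma_{j_q}=0$ for $2\le q\le\nu-2$.
- When $j_{\nu-1}$ is revealed, only one index $j_\nu$ remains. Set $\sigma_{j_{\nu-1}}=2$ if $j_{\nu-1}\ne\pi(j_\nu)$, and set it to $0$ otherwise.

If $\nu=2$, the value $2$ is always chosen, because both partners equal $1\notin J$. In every case, once $\nu-1$ values are assigned, they have a unique maximizer $j$. It satisfies $\sigma_j\ge1$ and $j\notin\{j_\nu,\pi(j_\nu)\}$.

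**Case 1: some zone is still hidden after $\lceil T/2\rceil$ rounds.** Give every hidden zone the value $3$. Then $V=3\varepsilon$, while each of those rounds paid at most $2\varepsilon$. The loss is at least $\varepsilon T/2$.

**Case 2: all zones are revealed by then.** Set $\sigma_{j_\nu}=0$, so that punishment applies to $j$. After the last revelation, each round outside $Z_j$ loses at least $\varepsilon$, by (P1) and (P2). Each punished round loses at least $1/C_1\ge\varepsilon$. So either $\lfloor\lambda\varepsilon T\rfloor$ rounds each lose at least $1/C_1$, or at least $\lfloor T/2\rfloor$ rounds each lose at least $\varepsilon$.

In both cases $SR\ge c\varepsilon T-O(\varepsilon^2T)$. This proves the Claim and Theorem 4(b). ∎
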